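\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\vr{\mathbf}
\def\Y{\mathcal{Y}}
\def\Esp{E_{\mathrm{sp}}}
\def\PP{\mathbb{P}}

\title{Feedback Codes with a Few Entangled Pairs Attain the Hamming and Sphere-Packing Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study communication over a classical binary-input channel when the terminals have noiseless feedback and share entanglement. We construct a code that decodes correctly, with certainty, on every pair of input and output sequences whose information density exceeds the message length by a small margin. It follows that the zero-error capacity against a fraction $\tau$ of adversarial bit flips is the Hamming bound $1-h(\tau)$ for all $\tau<1/2$, although classical feedback codes have zero rate for $\tau\ge1/3$. It also follows that the reliability function of every binary-input discrete memoryless channel in this model is the sphere-packing exponent at all positive rates. For a fixed gap to these limits, the entanglement needed does not grow with the block length.
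\end{abstract}

\section{Introduction}
Error correction with noiseless feedback was studied by Berlekamp \cite{Ber64,Ber68} and Zigangirov \cite{Zig}. In their problem an adversary may flip any $\tau n$ of the $n$ transmitted bits, the encoder sees each received bit, and the decoder must always be right. Counting gives the Hamming bound $1-h(\tau)$ on the rate, where $h$ is the binary entropy. Feedback attains this bound only up to $\tau_0=(3-\sqrt5)/4\approx0.191$. The capacity is
\begin{equation}\label{eq:BZ}
C_{\mathrm{cl}}(\tau)=\begin{cases}
1-h(\tau) & \tau\le\tau_0\\
(1-3\tau)\log\frac{1+\sqrt5}{2} & \tau_0\le\tau\le\frac13\\
0 & \tau\ge\frac13 .
\end{cases}
\end{equation}
The loss is caused by triples of messages: two of any three bits agree, so an adversary who follows the majority contradicts at most one of the three messages in each step. For the same reason, the error exponent of the binary symmetric channel (BSC) with feedback falls below the sphere-packing bound at low rates \cite{Ber64}.

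This paper asks what these limits become when the channel remains classical but the terminals may share entanglement. Equivalently, the feedback link may carry quantum systems. Entanglement can increase the zero-error capacity of a classical channel without feedback \cite{CLMW,LMMOR}. On the other hand, quantum feedback gives a classical memoryless channel no more zero-error capacity than ordinary feedback does (see \cite{DSW}). For error exponents, non-signalling assistance is known to reach the sphere-packing bound \cite{Matthews,Polyanskiy}. Girardi et al.\ \cite{Umlaut} leave open where the zero-rate exponent lies under other kinds of assistance, entanglement in particular.

Consider $\tau=0.4$ as a test case. Feedback alone gives rate zero by (\ref{eq:BZ}), even if the decoder may send back arbitrary classical messages and the terminals share randomness. Indeed, a zero-error code still works when the randomness is fixed, and the encoder can then compute those messages itself. Entanglement alone also gives rate zero, because entanglement-assisted codes obey Delsarte's linear programming bound \cite{CMRSSW,Schrijver}, which vanishes for $\tau\ge1/4$. Do the two resources together give a positive rate?

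We show that they give the whole Hamming bound, for every $\tau<1/2$. We also determine the reliability function with quantum feedback of every binary-input discrete memoryless channel (DMC). The latter result answers the question of \cite{Umlaut} for binary inputs when the entanglement is accompanied by feedback. It does not address entanglement without feedback.

\section{Overview of the main results}\label{sec:overview}
This section describes the results and the method informally. Logarithms are to base 2 unless written $\ln$.

Choose a prior $P$ on $\{0,1\}$ and a positive metric $g(x,y)$, normalized so that $\sum_xP(x)g(x,y)=1$ for each output $y$. The information density of a pair of sequences is
\begin{equation}
i(\vr x;\vr y)=\sum_{t=1}^n\log g(x_t,y_t).
\end{equation}
With a secret random codebook of $M$ words, a threshold decoder is \emph{likely} to succeed when $i(\vr x;\vr y)$ is somewhat larger than $\log M$. Our code is \emph{certain} to succeed on the same event, up to a small change in the threshold, and no relation between $\vr x$ and $\vr y$ is assumed. One choice of $g$ gives the Hamming bound and another gives the sphere-packing exponent.

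The scheme gives each candidate message a weight, the product of its metric values. Most candidates are light and transmit from a random codebook. A candidate that becomes heavy is called a leader. Two leaders cause no loss: one sends 0, the other sends 1, and the prior of the light candidates is adjusted to restore the overall balance. The difficulty begins with a third leader.

Entanglement removes the third leader. Before a message can become a leader, its sender measures the shared pairs and appends the results to the message as a tag. Different leaders then predict nearly orthogonal states for the decoder's systems. Such states cannot be distinguished perfectly, but they can be narrowed down to two with no risk of losing the true one. A tag costs rate, so this cannot be done often. We show that a good codebook produces only a bounded number of leaders during the entire transmission, for every output sequence.

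Several ingredients come from earlier work. Weights and volume balancing go back to Horstein \cite{Horstein} and Berlekamp \cite{Ber64}. The union bound that limits the number of leaders is a sequential form of the usual argument for list decoding \cite{Elias}. Tags that prune a list are used in \cite{Guruswami,Langberg}, with secret randomness and a small error probability. The measurement that leaves two states is known: it rests on the factor width of diagonally dominant matrices \cite{Boman,JLRS}, and Dalai, Girardi and Lami \cite{DGL} use it for zero-error list decoding on pure-state channels. Proving a guarantee for individual sequences and applying it to channel models afterwards is the approach of \cite{SF,LF}, where the error probability is positive. Our converse for DMCs follows Augustin's method \cite{Nakiboglu}; see also Zong \cite{Zong}, who characterizes the classical feedback reliability function through a limit of games. The new part is the scheme that combines these tools into unique decoding with no loss of rate.

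\section{Definition of a communication system with quantum feedback}\label{sec:definitions}
The input alphabet is $\{0,1\}$ and the output alphabet $\Y$ is finite. We write $[M]=\{1,\dots,M\}$. In a \emph{code with quantum feedback} of length $n$, the encoder and decoder start with finite-dimensional quantum systems whose joint state does not depend on the message $m\in[M]$. At time $t$ the encoder applies a quantum instrument depending on $m$ and $t$, whose outcome is the input $x_t$. The decoder receives $y_t$, applies an operation depending on $y_t$ and $t$, and hands a subsystem to the encoder. After time $n$ the decoder performs a measurement with outcome $\hat m\in[M]$. Classical records and local randomness are part of these systems. The channel has no way to alter the systems or the feedback.

Let $K_m(\vr x,\hat m|\vr y)$ be the probability of the outcomes $\vr x,\hat m$ when the message is $m$ and the outputs are set to $\vr y$. It has two properties.
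\begin{itemize}
\item[(F1)] It factors as $\prod_tK_m(x_t|x^{t-1},y^{t-1})\cdot K_m(\hat m|\vr x,\vr y)$. If the outputs, and any auxiliary variables, are drawn causally from kernels depending on $m$ and on the inputs, outputs and auxiliary variables so far, then the joint law given $m$ is $K_m$ times the product of these kernels.
\item[(F2)] The sum $\sum_{\vr x}K_m(\vr x,\hat m|\vr y)$ does not depend on $m$. Indeed, after summing over $\vr x$ the encoder's operations preserve the trace, and they act on systems that the decoder never touches again.
\end{itemize}

A run $(m,\vr x,\vr y,\hat m)$ is \emph{possible} if $K_m(\vr x,\hat m|\vr y)>0$. For $\Y=\{0,1\}$, a code \emph{corrects $\tau n$ errors} if $\hat m=m$ in every possible run in which $\vr x$ and $\vr y$ differ in at most $\tau n$ places. The adversary may therefore know the message and every measurement outcome. Let $M^*(n,\tau)$ be the largest size of such a code. For a DMC $W$, let $P_e^*(n,M)$ be the smallest average error probability of a code with quantum feedback. A maximally entangled state of Schmidt rank $r$ counts as $\log r$ ebits.

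\section{Statement of the main results}\label{sec:statement}
Let $P(0),P(1)>0$, let $g:\{0,1\}\times\Y\to(0,\infty)$ satisfy $\sum_xP(x)g(x,y)=1$ for all $y$, and put $\gamma=\max_{x,x',y}g(x,y)/g(x',y)$.

\begin{theorem}[Individual sequences]\label{thm:main}
For all integers $n,M\ge1$ and $L\ge2$ there is a code of length $n$ with $M$ messages such that:
\begin{itemize}
\item The terminals share at most $3L\log L$ ebits.
\item The feedback is classical. It consists of the outputs $y_t$ and at most $L$ further messages, each from a set of size $L^2$.
\item We have $\hat m=m$ in every possible run with $i(\vr x;\vr y)>\log M+\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\frac{2n}{L}\log|\Y|+14\gamma L\log L .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Adversarial errors]\label{thm:adv}
For each fixed $0<\tau<1/2$,
\[
\log M^*(n,\tau)=n(1-h(\tau))+O(\sqrt{n\log n}).
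\]
For small $\epsilon>0$ and all large $n$, the rate $1-h(\tau)-\epsilon$ is achieved with $O(\epsilon^{-1}\log\epsilon^{-1})$ ebits and as many classical feedback bits in addition to the outputs.
\end{theorem}

For a DMC $W$ and $\rho\ge0$, define
\begin{align*}
E_0(\rho)&=\max_P\Big[-\log\sum_y\Big(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big],\\
\Esp(R)&=\sup_{\rho\ge0}\,[E_0(\rho)-\rho R].
\end{align*}

\begin{theorem}[Memoryless channels]\label{thm:dmc}
Let $W$ be a binary-input DMC with an output that has positive probability under both inputs. For every $R>0$,
\[
\lim_{n\to\infty}-\frac1n\log P_e^*\big(n,\lceil2^{nR}\rceil\big)=\Esp(R).
\]
Every smaller exponent is achieved, also for maximal error, with a number of ebits and of additional classical feedback bits independent of $n$.
\end{theorem}

The channels excluded from Theorem~\ref{thm:dmc} transmit a bit without noise. Note that Theorem~\ref{thm:main} has no exceptional sequences and prescribes no distribution for $\vr x$. In the other two theorems the metric is chosen so that the required estimate of $i(\vr x;\vr y)$ holds whichever inputs are sent. If the feedback link carries quantum systems, the decoder can supply the entangled pairs through it.

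\section{The proposed scheme}\label{sec:scheme}
Fix a prime $d$ with $L^2<d<2L^2$ and set
\begin{equation}\label{eq:Gamma}
\Gamma=2\gamma L^3d^L|\Y|^{n/L}.
\end{equation}
The terminals share $L$ pairs of registers, each in the state $d^{-1/2}\sum_{z\in\mathbb Z_d}|z\rangle|z\rangle$. This is $L\log d\le3L\log L$ ebits. For $j\in[L]$ and $u\in\mathbb Z_d$ put
\[
v_{j,u}=d^{-1/2}\sum_{z\in\mathbb Z_d}e^{2\pi\mathrm i(jz^2+uz)/d}\,|z\rangle .
\]
For each $j$ these vectors form an orthonormal basis. Vectors from different bases have overlap $d^{-1/2}$ by the quadratic Gauss sum \cite{WF}. Thus
\begin{equation}\label{eq:overlap}
|\langle v_{j,u},v_{j',u'}\rangle|\le1/L\quad\text{if }(j,u)\ne(j',u').
\end{equation}
If the encoder measures its half of an untouched pair in the complex conjugate of basis $j$ and obtains $u$, the decoder's half is left in the state $v_{j,u}$.

Both terminals keep the same collection of weighted \emph{candidates}. A \emph{plain} candidate is a message in $[M]$. A \emph{tagged} candidate is a pair $(j,\vr u)\in[L]\times\mathbb Z_d^L$, where $j$ is a number that has been assigned to a message. A tagged candidate may become a \emph{leader}, and each leader sits in slot 0 or slot 1. The other candidates in the collection are \emph{waiting}. Let $A_x$ be the largest weight in slot $x$, with $A_x=0$ for an empty slot. The terminals also keep a \emph{level} $\Lambda>0$.

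At the start there are $M$ plain candidates of weight 1, the slots are empty and $\Lambda=M\Gamma^2$. The \emph{true} candidate, known to the encoder, is initially $m$. The codebook is a public array of numbers $U_{c,t}\in[0,1]$, indexed by all plain and tagged labels $c$ and all times $t$. At each time $t=1,\dots,n$ the following steps are performed.

\begin{enumerate}
\item \emph{Balancing.} Let $S>0$ be the unique solution of
\begin{equation}\label{eq:S}
\frac\Lambda S+\sum_x\min\Big(\frac{A_x}S,P(x)\Big)=1 .
\end{equation}
Put $\theta=\Lambda/S$, $\theta_x=\min(A_x/S,P(x))$ and
\begin{equation}\label{eq:Q}
Q(x)=\frac{P(x)-\theta_x}{\theta}.
\end{equation}
By (\ref{eq:S}), $Q$ is a distribution on $\{0,1\}$.

\item \emph{Transmission.} A waiting candidate $c$ is assigned the bit $x_c=1$ if $U_{c,t}<Q(1)$, and $x_c=0$ otherwise. A leader in slot $x$ is assigned the bit $x$. The encoder sends the bit of the true candidate, and $y_t$ is fed back. The weight of each candidate $c$ is multiplied by $g(x_c,y_t)$, and $\Lambda$ is multiplied by
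\[
\bar g_t=\sum_xQ(x)g(x,y_t).
\]

\item \emph{Tagging.} Each plain candidate of weight at least $\Lambda/\Gamma$, taken in increasing order, receives the next unused number $j$. It is replaced by the $d^L$ waiting candidates $(j,\vr u)$, each of which inherits its weight. If this message is $m$, the encoder measures all $L$ of its registers in the conjugate of basis $j$. With outcomes $\vr u=(u_1,\dots,u_L)$, the true candidate becomes $(j,\vr u)$.

\item \emph{Testing.} Each waiting tagged candidate of weight at least $\Lambda$ is promoted to a leader. If any is promoted, a test takes place; say it is the $k$-th test. The decoder applies the measurement of Lemma~\ref{lem:two} below to its $k$-th register, for the distinct vectors $v_{j,u_k}$ given by all present leaders $(j,\vr u)$. It obtains at most two of these vectors and feeds back their first indices as a pair $(j',j'')\in[L]^2$, repeating an index if needed.

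Leaders with $j\notin\{j',j''\}$ are discarded. A surviving number that already has a slot keeps it, and the other surviving numbers take the empty slots in increasing order. Each leader sits in the slot of its number.
\end{enumerate}

After time $n$ the decoder outputs the message whose number occupies the slot with the larger $A_x$. If $A_0=A_1$ it outputs message 1.

We say that the scheme \emph{overflows}, and stops, if in total more than $L$ messages qualify for a number or more than $L$ candidates are promoted. Without overflow there are at most $L$ tests, so the registers and the feedback allowed in Theorem~\ref{thm:main} suffice.

\section{Proof of the main results}\label{sec:proof}
Theorem~\ref{thm:main} rests on three lemmas. They show that a test never removes the true candidate, that some codebook never overflows, and that the two slots cannot both become heavy.

\subsection{The test}
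We include the short proof of this known fact \cite{Boman,JLRS,DGL}.

\begin{lemma}\label{lem:two}
Let $v_1,\dots,v_r$ be unit vectors such that $\sum_{b\ne a}|\langle v_a,v_b\rangle|\le1$ for every $a$. There is a measurement whose outcome is a subset of $[r]$ of size one or two, and which contains $a$ with certainty when the state is $v_a$.
\end{lemma}
\begin{proof}
Write $G_{ab}=\langle v_a,v_b\rangle$, with the inner product linear in its second argument. For $a<b$ put $c_{ab}=|G_{ab}|^{1/2}$ and $c_{ba}=G_{ab}/|G_{ab}|^{1/2}$, taking both to be zero if $G_{ab}=0$. In a space with an orthonormal basis $e_B$ indexed by the subsets $B$ of size one or two, let
\[
w_a=\sum_{b\ne a}c_{ab}\,e_{\{a,b\}}+\Big(1-\sum_{b\ne a}|G_{ab}|\Big)^{1/2}e_{\{a\}} .
\]
Then $\langle w_a,w_b\rangle=G_{ab}$ for all $a,b$, so $v_a\mapsto w_a$ extends to an isometry on the span of the $v_a$. Apply it and measure in the basis $e_B$. Assign the orthogonal complement of the span to the outcome $\{1\}$.
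\end{proof}

In the absence of overflow a test involves at most $L$ vectors, so the lemma applies by (\ref{eq:overlap}).

\subsection{The number of leaders}
The collection of candidates is a deterministic function of the codebook, the output sequence and the reported pairs. We can therefore run the bookkeeping for any $\vr y\in\Y^n$ and any sequence of reports $\vr a\in([L]^2)^L$, whether or not a measurement could produce it.

\begin{lemma}\label{lem:list}
There is a codebook for which no pair $(\vr y,\vr a)$ leads to overflow.
\end{lemma}
\begin{proof}
Draw the $U_{c,t}$ independently and uniformly, and fix $(\vr y,\vr a)$. For a label $c$, let $Z_c(t)$ be the product of $g(x_c,y_s)/\bar g_s$ over the times $s\le t$ at which $c$ is waiting during step 2. No factors are added after the scheme stops.

The distribution $Q$ and the set of waiting candidates in step 2 at time $t$ depend only on the entries $U_{c,s}$ with $s<t$. Given these entries, the bits of the waiting candidates are independent with law $Q$, so their factors are independent with mean 1. Hence, for any fixed set $B$ of labels, $\prod_{c\in B}Z_c(t)$ is a nonnegative martingale with mean 1. By Markov's inequality, for $z>0$,
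\begin{equation}\label{eq:markov}
\Pr\{Z_c(n)\ge z\text{ for all }c\in B\}\le z^{-|B|}.
\end{equation}

A plain candidate starts with weight $\Lambda/(M\Gamma^2)$. If it qualifies for a number, then $Z_c\ge M\Gamma$ at that time, and $Z_c$ stays constant afterwards. By (\ref{eq:markov}) and a union bound, the probability that $L+1$ messages qualify is at most $M^{L+1}(M\Gamma)^{-(L+1)}=\Gamma^{-(L+1)}$.

The ratio of a weight to $\Lambda$ grows by a factor of at most $\gamma$ per time step. A tagged candidate is thus created with weight less than $\gamma\Lambda/\Gamma$, and its promotion implies $Z_c(n)\ge\Gamma/\gamma$. There are $Ld^L$ tagged labels, so $L+1$ of them are promoted with probability at most $(\gamma Ld^L/\Gamma)^{L+1}$.

By (\ref{eq:Gamma}), the probability of overflow is at most
\[
2\big(2L^2|\Y|^{n/L}\big)^{-(L+1)}<L^{-2L}|\Y|^{-n}.
\]
A union bound over the $L^{2L}|\Y|^n$ pairs $(\vr y,\vr a)$ finishes the proof.
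\end{proof}

\subsection{A potential for two leaders}
Let $\varphi(u)=u$ for $0\le u\le1$ and $\varphi(u)=1+\ln u$ for $u\ge1$. This function is increasing, concave, continuously differentiable and 1-Lipschitz, and $u\varphi'(u)=\min(u,1)$. For $A_0,A_1\ge0$ and $\Lambda>0$ define
\begin{align*}
F(S)&=\ln S-1+\frac\Lambda S+\sum_xP(x)\,\varphi\Big(\frac{A_x}{P(x)S}\Big),\\
\Psi(A_0,A_1,\Lambda)&=\min_{S>0}F(S).
\end{align*}
The quantity $SF'(S)$ equals 1 minus the left side of (\ref{eq:S}), and increases strictly from $-\infty$ to 1. So the minimum is attained at the solution of (\ref{eq:S}).

\begin{lemma}\label{lem:pot}
The potential has the following properties.
\begin{enumerate}
\item[(a)] $\Psi(0,0,\Lambda)=\ln\Lambda$. In general, $e^\Psi\ge\Lambda$ and $e^\Psi\ge\min(A_0,A_1)$.
\item[(b)] Step 2 does not increase $\Psi$, for any value of $y_t$.
\item[(c)] If $0\le A_x'\le A_x+\gamma\Lambda$ for $x=0,1$, then $\Psi(A_0',A_1',\Lambda)\le\Psi(A_0,A_1,\Lambda)+2\gamma$.
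\end{enumerate}
\end{lemma}
\begin{proof}
(a) The minimum of $\ln S-1+\Lambda/S$ is $\ln\Lambda$, and $\varphi\ge0=\varphi(0)$. This gives the first two claims. For the third, assume $A_0,A_1>0$. Since $\varphi(u)\ge1+\ln u$,
\[
F(S)\ge\sum_xP(x)\ln\frac{A_x}{P(x)}\ge\ln\min(A_0,A_1).
\]

(b) Step 2 multiplies $A_x$ by $g_x=g(x,y_t)$ and $\Lambda$ by $\bar g_t$. Evaluate the new $F$ at the old minimizer $S$. Concavity gives $\varphi(ug_x)\le\varphi(u)+\min(u,1)(g_x-1)$. The increase in $F$ is therefore at most
\begin{align*}
&\theta(\bar g_t-1)+\sum_x\theta_x(g_x-1)\\
&\qquad=\sum_x\big(\theta Q(x)+\theta_x\big)g_x-1=\sum_xP(x)g_x-1=0,
\end{align*}
where we used (\ref{eq:S}) and (\ref{eq:Q}).

(c) Keep the old minimizer again. Each of the two terms containing $\varphi$ increases by at most $\gamma\Lambda/S$, and $\Lambda/S\le1$ by (\ref{eq:S}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
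Use the codebook of Lemma~\ref{lem:list}, and consider any $\vr y$ and any sequence of measurement outcomes of positive probability.

Suppose that the true candidate $(j,\vr u)$ is a leader at the $k$-th test. The encoder has already measured, and the decoder has not yet used register $k$. That register is therefore in the state $v_{j,u_k}$, and Lemma~\ref{lem:two} ensures that $j$ is reported. So the true candidate is never discarded, and its final weight is $2^{i(\vr x;\vr y)}$.

At the end of each time step, every waiting candidate has weight less than $\Lambda$. A newly promoted candidate thus has weight at most $\gamma\Lambda$. Old leaders never change slots, so a test replaces $A_x$ by at most $\max(A_x,\gamma\Lambda)$. Step 3 does not affect $A_0,A_1,\Lambda$. There are at most $L$ tests, and Lemma~\ref{lem:pot} gives at the end
\begin{equation}\label{eq:final}
\max\{\Lambda,\min(A_0,A_1)\}\le T:=M\Gamma^2e^{2\gamma L}.
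\end{equation}

Suppose that $2^{i(\vr x;\vr y)}>T$. The true candidate is then heavier than $\Lambda$, so it is a leader. Its slot has $A_x>T$, and by (\ref{eq:final}) the other slot has $A_{1-x}\le T$. Hence $\hat m=m$. Finally, $\log d\le3\log L$ and $L\log L\ge2$ give
\begin{align*}
\log\frac TM&=\frac{2n}L\log|\Y|+2L\log d\\
&\qquad+2\log(2\gamma L^3)+2\gamma L\log e\\
&\le\frac{2n}L\log|\Y|+(10+4\gamma)L\log L\le\Delta .
\end{align*}
This proves the theorem. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:adv}}
Take $P$ uniform, with $g(x,y)=2(1-\tau)$ for $x=y$ and $g(x,y)=2\tau$ otherwise. If there are $f\le\tau n$ flips, then
\[
i(\vr x;\vr y)=n+(n-f)\log(1-\tau)+f\log\tau\ge n(1-h(\tau)).
\]
So the code of Theorem~\ref{thm:main} corrects $\tau n$ errors whenever $\log M<n(1-h(\tau))-\Delta$. The choice $L=\lceil\sqrt{n/\log n}\,\rceil$ makes $\Delta=O(\sqrt{n\log n})$. The choice $L=\lceil4/\epsilon\rceil$ makes $\Delta\le\epsilon n/2+O(1)$, which gives the second claim.

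For the converse, run any code that corrects $\tau n$ errors with uniform outputs independent of the past. By (F1), $\vr x\oplus\vr y$ is uniform for each $m$. Thus
\[
\Pr(\hat m=m\,|\,m)\ge2^{-n}\sum_{f\le\tau n}\binom nf=2^{-n(1-h(\tau))-O(\log n)}.
\]
By (F2) these $M$ probabilities sum to 1. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:dmc}: achievability}
Delete outputs that neither input can produce. For $\rho>0$ put $s=1/(1+\rho)$, let $P$ attain $E_0(\rho)$, and set $\alpha(y)=\sum_xP(x)W(y|x)^s$. Gallager's optimality condition \cite[Thm.~5.6.5]{Gallager} states that
\begin{equation}\label{eq:KT}
\sum_yW(y|x)^s\alpha(y)^\rho\ge\sum_y\alpha(y)^{1+\rho}=2^{-E_0(\rho)}
\end{equation}
for all $x$, with equality when $P(x)>0$.

It suffices to treat $\rho$ with $E_0(\rho)>0$. Then $P$ is not a point mass, so it charges both inputs. For $0<\eta<1$ let
\[
g(x,y)=(1-\eta)\frac{W(y|x)^s}{\alpha(y)}+\eta .
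\]
This metric is positive and normalized. Since $1-s\rho=s$, equality in (\ref{eq:KT}) gives, for both inputs,
\[
\sum_yW(y|x)g(x,y)^{-\rho}\le(1-\eta)^{-\rho}2^{-E_0(\rho)}.
\]
We apply this bound at each time, conditionally on the past and on $x_t$. By Theorem~\ref{thm:main} and Markov's inequality, every message satisfies
\begin{align*}
\Pr(\hat m\ne m\,|\,m)&\le\Pr\{i(\vr x;\vr y)\le\log M+\Delta\,|\,m\}\\
&\le(M2^\Delta)^\rho(1-\eta)^{-\rho n}2^{-nE_0(\rho)}.
\end{align*}
For fixed $\rho,\eta,L$ the exponent is at least
\[
E_0(\rho)-\rho R-\frac{2\rho}L\log|\Y|+\rho\log(1-\eta).
\]
A suitable choice of these three constants brings it arbitrarily close to $\Esp(R)$.

\subsection{Proof of Theorem~\ref{thm:dmc}: converse}
We give Augustin's argument in a form that uses only (F1) and (F2). If $y^*$ is the common output, then $E_0(\rho)\le-\log\min_xW(y^*|x)$. So $\Esp$ is finite and convex, hence continuous, on $(0,\infty)$. Fix $0<r<R$ and $\eta>0$ with $r+2\eta<R$, and write $E=\Esp(r)$. Let $\rho_j=j\eta$ for $j=0,\dots,J$, where $J\ge1$ and $\rho_J\ge E/\eta$.

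\emph{Auxiliary channels.} For $j\ge1$, take $s$ and $\alpha$ as above with $\rho=\rho_j$, and define
\[
q_j(y)=2^{E_0(\rho_j)}\alpha(y)^{1+\rho_j},\quad
V_j(y|x)=\frac{W(y|x)^sq_j(y)^{1-s}}{z_{j,x}},
\]
where $z_{j,x}$ normalizes the row. By (\ref{eq:KT}), $z_{j,x}\ge2^{-sE_0(\rho_j)}$. Let $V_0=W$ and let $q_0$ be uniform. For every $j$ and $x$,
\begin{equation}\label{eq:line}
D\big(V_j(\cdot|x)\|W(\cdot|x)\big)+\rho_jD\big(V_j(\cdot|x)\|q_j\big)\le E+\rho_jr .
\end{equation}
Indeed, for $j\ge1$ the left side equals $-(1+\rho_j)\log z_{j,x}\le E_0(\rho_j)$, and for $j=0$ it vanishes.

\emph{Choice of a channel in each block.} Fix a code and divide time into $N=O(\sqrt n)$ blocks of length at most $\lceil\sqrt n\,\rceil$. At the start of a block, condition on $m$ and on the past inputs and outputs. Suppose that the block is run over $V_j$. Let $a_j$ and $b_j$ be the expected averages over the block of $D(V_j(\cdot|x_t)\|q_j)$ and $D(V_j(\cdot|x_t)\|W(\cdot|x_t))$, respectively. These are nonnegative, and $b_j+\rho_ja_j\le E+\rho_jr$ by (\ref{eq:line}). In particular, $a_J\le r+\eta$.

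If $a_0\le r+\eta$, choose index 0, for which $b_0=0$. Otherwise there is a $j$ with $a_j>r+\eta\ge a_{j+1}$. Choose $j$ with probability $1-\lambda$ and $j+1$ with probability $\lambda$, so that the mean of $a$ is $r+\eta$. The mean of $b$ is then at most
\[
E-\rho_j\eta+\lambda\eta(r-a_{j+1})\le E+\eta r .
\]
In both cases the mean of $a$ is at most $r+\eta$ and the mean of $b$ is at most $E+\eta r$.

Let $\tilde\PP$ be the joint law of a uniform message, the indices and the run, when each block uses the channel chosen by this rule. With $j(t)$ the index in force at time $t$, put
\[
S_1=\sum_t\log\frac{V_{j(t)}(y_t|x_t)}{q_{j(t)}(y_t)},\quad
S_2=\sum_t\log\frac{V_{j(t)}(y_t|x_t)}{W(y_t|x_t)} .
\]
Under $\tilde\PP$ the summands are bounded by a constant independent of $n$ and of the code. The block sums, centered by their conditional means, are martingale differences with total variance $O(n^{3/2})$. By Chebyshev's inequality the event
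\[
B=\{S_1\le n(r+2\eta),\ S_2\le n(E+\eta r+\eta)\}
\]
has probability $1-o(1)$, uniformly over codes.

\emph{Two changes of measure.} Under a law $\PP_0$, draw the indices independently and uniformly, and draw $y_t$ from $q_{j(t)}$ regardless of the inputs. Then $\PP_0(\hat m=m)=1/M$ by (F2). By (F1), $\tilde\PP\le(J+1)^N2^{S_1}\PP_0$ pointwise on the support of $\tilde\PP$. With $M=\lceil2^{nR}\rceil$ we get
\[
\tilde\PP(B,\ \hat m=m)\le(J+1)^N2^{n(r+2\eta)}/M\to0 .
\]
Hence $\tilde\PP(B,\ \hat m\ne m)\ge1/2$ for large $n$.

Under a law $\PP$, draw the indices by the same rule as under $\tilde\PP$, but draw the outputs from $W$. The indices then have no effect on the run, so $\PP(\hat m\ne m)$ is the error probability of the code. By (F1), $\PP=2^{-S_2}\tilde\PP$ on the support of $\tilde\PP$. Therefore
\[
P_e^*(n,M)\ge\tfrac12\,2^{-n(E+\eta r+\eta)}
\]
for large $n$. Let $\eta\downarrow0$ and then $r\uparrow R$. \hfill$\square$

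\section{Examples}\label{sec:examples}

\subsection{Adversarial bit flips}
Theorem~\ref{thm:adv} improves strictly on (\ref{eq:BZ}) for every $\tau_0<\tau<1/2$. Some values, in bits per channel use, are as follows.
\begin{center}
\begin{tabular}{lcccc}
$\tau$ & $0.25$ & $0.3$ & $1/3$ & $0.4$\\ \hline
Entanglement only & $0$ & $0$ & $0$ & $0$\\
Feedback only & $0.174$ & $0.069$ & $0$ & $0$\\
Both & $0.189$ & $0.119$ & $0.082$ & $0.029$
\end{tabular}
\end{center}
For $1/3\le\tau<1/2$, two resources that are each useless alone attain the counting bound together.

\subsection{The binary symmetric channel}
Let the crossover probability be $p<1/2$. As $R\downarrow0$, the classical exponent with feedback is at most Berlekamp's value \cite{Ber64},
\[
-\log\big(p^{1/3}(1-p)^{2/3}+p^{2/3}(1-p)^{1/3}\big).
\]
With quantum feedback the exponent tends to $-\log\big(2\sqrt{p(1-p)}\big)$, which is the exponent of a code with just two messages. For $p=0.01$ these numbers are $1.94$ and $2.33$.

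The terminals need not know $p$. A code of Theorem~\ref{thm:adv} fails only if more than $\tau n$ bits are flipped. For $p<\tau$ this has probability at most $2^{-nD(\tau\|p)}$, where $D(\tau\|p)$ is the binary divergence and equals $\Esp(1-h(\tau))$. So one sequence of codes attains the sphere-packing exponent on all BSCs with $p<\tau$ simultaneously.

\subsection{Errors and erasures}
Suppose that the adversary may erase $\sigma n$ symbols and flip $\tau n$ others, where $\beta=\tau/(1-\sigma)\in(0,1/2)$. Use the metric from the proof of Theorem~\ref{thm:adv} with $\beta$ in place of $\tau$, and let $g=1$ on an erasure. Every permitted pair has $i(\vr x;\vr y)\ge n(1-\sigma)(1-h(\beta))$. Conversely, erase the first $\lfloor\sigma n\rfloor$ symbols and apply the counting argument to the rest. The zero-error capacity with quantum feedback is therefore $(1-\sigma)(1-h(\beta))$.

\section{Further study}\label{sec:further}
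The results determine the capacity against bit flips and the reliability function for binary inputs. The following questions are not answered here.
\begin{itemize}
\item What is achievable with entanglement when only the channel outputs are fed back? Our scheme also returns a bounded number of measurement results.
\item How much entanglement is needed as $\tau\to1/2$, and can a single ebit raise the threshold above $1/3$?
\item What is the reliability function for larger input alphabets? The converse extends to any DMC at rates where $\Esp$ is finite and continuous, but the scheme has one slot for each of two inputs.
\item Can the term $O(\sqrt{n\log n})$ in Theorem~\ref{thm:adv} be reduced to $O(\log n)$?
\item Can the codebook be made explicit, with encoding and decoding in polynomial time?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ber64} E.~R. Berlekamp, ``Block coding with noiseless feedback,'' Ph.D. thesis, MIT, 1964.
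\bibitem{Ber68} E.~R. Berlekamp, ``Block coding for the binary symmetric channel with noiseless, delayless feedback,'' in \emph{Error Correcting Codes}, H.~B. Mann, Ed. Wiley, 1968.
\bibitem{Zig} K.~Sh. Zigangirov, ``On the number of correctable errors for transmission over a binary symmetrical channel with feedback,'' \emph{Probl. Inf. Transm.}, vol.~12, 1976.
\bibitem{CLMW} T.~S. Cubitt, D.~Leung, W.~Matthews and A.~Winter, ``Improving zero-error classical communication with entanglement,'' \emph{Phys. Rev. Lett.}, vol.~104, 2010.
\bibitem{LMMOR} D.~Leung, L.~Man\v{c}inska, W.~Matthews, M.~Ozols and A.~Roy, ``Entanglement can increase asymptotic rates of zero-error classical communication over classical channels,'' \emph{Commun. Math. Phys.}, vol.~311, 2012.
\bibitem{DSW} R.~Duan, S.~Severini and A.~Winter, ``On zero-error communication via quantum channels in the presence of noiseless feedback,'' arXiv:1502.02987.
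\bibitem{Matthews} W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy--Poor--Verd\'u via nonsignaling codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{Polyanskiy} Y.~Polyanskiy, ``Saddle point in the minimax converse for channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Umlaut} F.~Girardi, A.~Oufkir, B.~Regula, M.~Tomamichel, M.~Berta and L.~Lami, ``Umlaut information,'' arXiv:2503.18910.
\bibitem{CMRSSW} T.~Cubitt, L.~Man\v{c}inska, D.~E. Roberson, S.~Severini, D.~Stahlke and A.~Winter, ``Bounds on entanglement-assisted source-channel coding via the Lov\'asz $\vartheta$ number and its variants,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Schrijver} A.~Schrijver, ``A comparison of the Delsarte and Lov\'asz bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{Horstein} M.~Horstein, ``Sequential transmission using noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~9, 1963.
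\bibitem{Elias} P.~Elias, ``Error-correcting codes for list decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.
\bibitem{Guruswami} V.~Guruswami, ``List decoding with side information,'' in \emph{Proc. IEEE Conf. Computational Complexity}, 2003.
\bibitem{Langberg} M.~Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. FOCS}, 2004.
\bibitem{Boman} E.~G. Boman, D.~Chen, O.~Parekh and S.~Toledo, ``On factor width and symmetric H-matrices,'' \emph{Linear Algebra Appl.}, vol.~405, 2005.
\bibitem{JLRS} N.~Johnston, B.~Lovitz, V.~Russo and J.~Sikora, ``The complexity of perfect quantum state classification,'' arXiv:2510.20789.
\bibitem{DGL} M.~Dalai, F.~Girardi and L.~Lami, ``Zero-error list decoding for classical-quantum channels,'' arXiv:2601.09786.
\bibitem{SF} O.~Shayevitz and M.~Feder, ``Achieving the empirical capacity using feedback: memoryless additive models,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
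\bibitem{LF} Y.~Lomnitz and M.~Feder, ``Feedback communication over individual channels,'' arXiv:0901.1732.
\bibitem{Nakiboglu} B.~Nakibo\u{g}lu, ``The sphere packing bound for DSPCs with feedback \`a la Augustin,'' \emph{IEEE Trans. Commun.}, vol.~67, 2019.
\bibitem{Zong} Y.~Zong, ``Fixed-length feedback reliability of finite discrete memoryless channels,'' arXiv:2612.28071.
\bibitem{WF} W.~K. Wootters and B.~D. Fields, ``Optimal state-determination by mutually unbiased measurements,'' \emph{Ann. Phys.}, vol.~191, 1989.
\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\end{thebibliography}

\end{document}
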